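\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\title[A short proof of Nasu's criterion]{Obstructions to deforming curves on a $3$-fold:\\ A short proof of Nasu's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasu gave a criterion for a first order deformation of a curve $C$ in a
$3$-fold $V$ to be obstructed, in terms of a rational section of the normal
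bundle of an intermediate surface $S$. We give a short proof, which also
removes one of the hypotheses. We lift the deformation and the rational
section to a common local vector field, and the criterion then follows from
the Leibniz rule and Serre duality. We also give a direct derivation of
Nasu's theorem on curves lying on a $K3$ surface in a Fano $3$-fold.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset S\subset V$ be smooth and projective of dimensions $1$, $2$
and $3$ over an algebraically closed field $k$ of any characteristic, and
put $N:=N_{S/V}$. A section $\alpha\in H^0(C,N_{C/V})$ defines a first order
deformation $\tilde C$ of $C$ in $V$, and a class
$\ob(\alpha)\in H^1(C,N_{C/V})$ obstructs its extension to second order.
The projection $\pi_{C/S}\colon N_{C/V}\to N|_C$ takes these to the
\emph{exterior components}
$$
\pi_{C/S}(\alpha)\in H^0(C,N|_C),\qquad \ob_S(\alpha)\in H^1(C,N|_C)
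$$
of Mukai and Nasu \cite{MN}. The purpose of this note is to give a short
proof of the main theorem of \cite{Nasu}, a criterion for
$\ob_S(\alpha)\ne0$.

Let $E$ be an effective divisor on $S$ having no component in common with
$C$. It may be reducible or non-reduced. Let $m\ge1$, and suppose that we
are given
$$
\beta\in H^0(S,N(mE))\qquad\text{with}\qquad \beta|_C=\pi_{C/S}(\alpha).
$$
Locally, $\beta$ is then the sum of a section of $N$ and a section of
$N(mE-C)$. Hence $\beta|_E$ lies in the subsheaf $N(mE-C)|_E$ of
$N(mE)|_E$. (The condition on components is tacit in \cite{Nasu}; it is
what makes this a subsheaf.) We write $\partial_E$ for the coboundary map of
\begin{equation}\label{ses:E}
0\longrightarrow \cO_E((m+1)E)\longrightarrow N_{E/V}(mE)
\overset{\pi_{E/S}}{\longrightarrow} N(mE)|_E\longrightarrow0.
\end{equation}

\begin{thm}\label{thm:main1}
In this situation $\ob_S(\alpha)\ne0$, provided that
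\begin{enumerate}
\item[(a)] for $\Delta:=C+K_V|_S-2mE$, every section of $\Delta|_E$ extends
to a section of $\Delta$ on $S$, and
\item[(b)] the class
$m\,\partial_E(\beta|_E)\cup\beta|_E\in H^1(E,N((2m+1)E-C)|_E)$ is nonzero.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{Nasu} without its additional hypothesis that the
maps $H^1(S,\cO_S(lE))\to H^1(S,\cO_S((l+1)E))$ be injective for all
$l\ge1$.

Criteria of this kind originate in Mumford's non-reduced component
\cite{Mumford} of the Hilbert scheme of space curves, and in its
infinitesimal study by Curtin \cite{Curtin} and Nasu \cite{Nasu06}. Mukai
and Nasu \cite{MN} treated a simple pole along a smooth curve with $E^2<0$,
and \cite{Nasu} extends their proof. Later papers apply the criterion
\cite{NasuFano,NasuEF,NasuCubic} or carry the method to higher codimension
\cite{NasuDP,NasuCIQ}. We know of no other proof of it.

The proof in \cite{Nasu} constructs a ``polar $d$-map'' through the
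cohomology of $S\setminus E$, which is where injectivity is used. It finds
the principal part of this map by a calculation with transition functions
and compares the map with a second $d$-map on $C$. It then passes from $C$
to $E$ by a Koszul complex and several diagrams of cup products. Our proof
uses none of these constructions. We choose local vector fields $\xi_i$
which induce $\alpha$ on $C$ and $\beta$ on $S$ \emph{at the same time}, and
differentiate $\beta$ along $\xi_i-\xi_j$. On $C$ the resulting cocycle has
no poles and represents $\ob_S(\alpha)$. On $E$ the $\xi_i$ are
automatically local lifts of $\beta|_E$ in \eqref{ses:E}, so one application
of the Leibniz rule produces the class in (b).

The plan of detecting $\ob_S(\alpha)$ along $E$, and the final use of Serre
duality, are taken from \cite{MN,Nasu}. Cocycles of first order differential
operators are a classical tool for deciding whether a section of a line
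bundle deforms; see Arbarello--Cornalba \cite{AC} and Welters
\cite{Welters}. What is new here is the simultaneous lift and its use along
the pole.

We also reprove the principal application, \cite[Theorem~1.2]{Nasu}. Write
$\Hilb^{sc}V$ for the Hilbert scheme of smooth connected curves in $V$, and
$$
\pi_{E/S}(E)\colon H^0(E,N_{E/V}(E))\longrightarrow H^0(E,N(E)|_E)
$$
for the map given by \eqref{ses:E} with $m=1$.

\begin{thm}[Nasu]\label{thm:main2}
Assume that $\car k=0$, $V$ is Fano, $S$ is a $K3$ surface and $C$ is
connected. Assume also that some first order deformation $\tilde S$ of $S$
in $V$ contains no first order deformation of $C$. Set $D:=C+K_V|_S$.
\begin{enumerate}
\item If $H^1(S,D)=0$, then $[C]$ is a smooth point of $\Hilb^{sc}V$. This
vanishing holds when $D\ge0$ and $S$ contains neither $(-2)$-curves nor
elliptic curves.
\item Let $D\ge0$ and $D^2\ge0$, and let $E\subset S$ be a $(-2)$-curve with
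$D.E=-2$ and $H^1(S,D-3E)=0$. Then $h^1(S,D)=1$, and $[C]$ is a singular
point of $\Hilb^{sc}V$ if $\pi_{E/S}(E)$ is not surjective.
\item Let $D\sim nE$, where $n\ge2$ and $E\subset S$ is an elliptic curve.
Then $h^1(S,D)=n-1$, and $[C]$ is a singular point of $\Hilb^{sc}V$ if
$\pi_{E/S}(E)$ is not surjective.
\end{enumerate}
\end{thm}

In (2) and (3) we construct $\beta$ first, from the equation of $C$, and
obtain $\alpha$ from it. This treats the two cases together. It needs
neither the obstruction theory of Hilbert-flag schemes nor the
Knutsen--Lopez vanishing theorem, both of which are used in \cite{Nasu}.

The definitions are recalled in \S\ref{sect:prelim}. Theorem~\ref{thm:main1}
is proved in \S\ref{sect:criterion} and Theorem~\ref{thm:main2} in
\S\ref{sect:k3}. For the applications to non-reduced components, which we do
not revisit, see \cite{Nasu}.

\section{Preliminaries}\label{sect:prelim}

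Put $L:=\cO_V(S)$, so that $N=L/\cI_SL$ and $N|_C=L/\cI_CL$. We fix an affine
open covering $\{U_i\}$ of $V$ such that $L$ has a generator $\ell_i$ on each
$U_i$, and write $U_{ij}:=U_i\cap U_j$. Sheaves on subschemes are regarded as
sheaves on $V$. We view $\alpha$ and $\beta$ as homomorphisms
$\cI_C\to\cO_C$ and $\cI_S\to\cO_S(mE)$, and use the same letters for their
tensor products with $L$.

\subsection{Exterior components}

By definition, $\ob(\alpha)\in H^1(C,N_{C/V})\subset\Ext^1_V(\cI_C,\cO_C)$ is
the Yoneda product $\alpha\cup\mathbf e\cup\alpha$, where $\mathbf e$ is the
class of $0\to\cI_C\to\cO_V\to\cO_C\to0$. Taking exterior components means
restricting from $\cI_C$ to $\cI_S=L^{-1}$. So $\ob_S(\alpha)$ is the image
of $\gamma:=\pi_{C/S}(\alpha)$ under the composite
$$
H^0(C,N|_C)\overset{\mathbf e}{\longrightarrow}H^1(V,\cI_CL)
\overset{\alpha}{\longrightarrow}H^1(C,N|_C).
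$$
In other words, if we choose lifts $u_i\in\Gamma(U_i,L)$ of $\gamma$, then
\begin{equation}\label{eqn:ob}
\ob_S(\alpha)=\bigl[\{\alpha(u_j-u_i)\}\bigr].
\end{equation}

We recall why $\ob_S(\alpha)\ne0$ forces the Hilbert scheme to be singular
at $[C]$. Choose the sign of $t$ so that
$\varphi|_{\tilde C}=t\alpha(\varphi)$ for $\varphi\in\cI_C$, and suppose
that $\tilde C$ extends over $k[t]/(t^3)$. By flatness, the equation of $S$
restricts on the extension to $t\tilde\gamma$, where $\tilde\gamma$ is a
section of $L|_{\tilde C}$ extending $\gamma$. Writing
$\tilde\gamma=u_i|_{\tilde C}-tw_i$, we get $\alpha(u_j-u_i)=w_j-w_i$, so
$\ob_S(\alpha)=0$.

\subsection{Vector fields with poles}

A local section $\xi$ of $T_V|_S(mE)$ is a derivation $\cO_V\to\cO_S(mE)$.
Let $X$ be one of $S$, $C$, $E$. By the Leibniz rule, the map
$\varphi\mapsto\xi(\varphi)|_X$ is $\cO_V$-linear on $\cI_X$. It is therefore
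a local section $n_X(\xi)$ of $N_{X/V}(mE)$, the normal component of $\xi$
along $X$. Since $\pi_{X/S}$ is restriction from $\cI_X$ to $\cI_S$, we have
\begin{equation}\label{eqn:normal}
\pi_{X/S}(n_X(\xi))=n_S(\xi)|_X.
\end{equation}
As $C$, $S$ and $V$ are smooth, the maps $n_C\colon T_V|_S\to N_{C/V}$ and
$n_S\colon T_V|_S\to N$ on vector fields without poles are surjective.

\section{Obstructedness criterion}\label{sect:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We construct a cocycle on $S$, restrict it to $E$ and to $C$, and compare.

\medskip\noindent
\textbf{Step 1. The cocycle.}
Lift $\alpha$ to $\eta_i\in\Gamma(U_i,T_V|_S)$. By \eqref{eqn:normal},
$\beta-n_S(\eta_i)$ is a section of $N(mE-C)$. Lift it to
$T_V|_S(mE-C)$ and add the lift to $\eta_i$. This gives
$\xi_i\in\Gamma(U_i,T_V|_S(mE))$ such that
$$
n_S(\xi_i)=\beta,\qquad n_C(\xi_i)=\alpha,\qquad
\xi_i|_C\ \text{has no poles}.
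$$
Define a $k$-linear map of sheaves $\nabla_i\colon L\to N(mE)$ on $U_i$ by
$\nabla_i(\varphi\ell_i)=\xi_i(\varphi)\ell_i$. It satisfies the Leibniz rule
$\nabla_i(\varphi u)=\varphi\nabla_iu+\xi_i(\varphi)u$. Hence
$$
\nabla_iu=\beta(u)\quad\text{for }u\in\cI_SL,\qquad
(\nabla_iu)|_C=\alpha(u)\quad\text{for }u\in\cI_CL.
$$
The right-hand sides do not depend on $i$. So
$\nabla_{ij}:=\nabla_i-\nabla_j$ descends to an operator $N\to N(mE)$ on
$U_{ij}$, and this operator maps $N(-C)$ into $N(mE-C)$. Away from $E$ we can
apply it to $\beta$. The sections
$$
c_{ij}:=\nabla_{ij}\beta\in\Gamma(U_{ij}\setminus E,N)
$$
form a cocycle, because the $\nabla_{ij}$ do.

\medskip\noindent
\textbf{Step 2. Its two restrictions.}
Let $x\in\cO_V$ restrict to a local equation of $E$ on $S$. The Leibniz rule
for $\nabla_{ij}(x^m\beta)$ reads
\begin{equation}\label{eqn:leibniz}
c_{ij}=m\,\frac{(\xi_j-\xi_i)(x)}{x}\,\beta+\frac{\nabla_{ij}(x^m\beta)}{x^m}.
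\end{equation}
The first term lies in $N((2m+1)E)$. The second lies in $N(2mE)$, since
$x^m\beta$ is regular. By \eqref{eqn:normal}, the sections $n_E(\xi_i)$ lift
$\beta|_E$ in \eqref{ses:E}. Thus $\partial_{ij}:=n_E(\xi_j-\xi_i)$ represents
$\partial_E(\beta|_E)$, by the definition of a coboundary map. As a section
of $\cO_E((m+1)E)$, it is the class of $(\xi_j-\xi_i)(x)/x$. Therefore
$\{c_{ij}\}$ is a cocycle of $N((2m+1)E)$, and
\begin{equation}\label{eqn:onE}
c_{ij}|_E=m\,\partial_{ij}\,\beta|_E.
\end{equation}

Away from $E$, the section $\beta-u_j|_S$ lies in $N(-C)$. Hence
\begin{equation}\label{eqn:onC}
c_{ij}|_C=(\nabla_iu_j-\nabla_ju_j)|_C
=\alpha(u_j-u_i)+(\nabla_iu_i)|_C-(\nabla_ju_j)|_C
\end{equation}
away from $E$, and so on all of $C\cap U_{ij}$. The sections
$(\nabla_iu_i)|_C$ have no poles, because $\xi_i|_C$ has none. By
\eqref{eqn:ob}, $\{c_{ij}|_C\}$ is a cocycle of $N|_C$ representing
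$\ob_S(\alpha)$.

\medskip\noindent
\textbf{Step 3. Conclusion.}
Suppose that $\ob_S(\alpha)=0$. Then $c_{ij}|_C=(v_j-v_i)|_C$ for some
$v_i\in\Gamma(U_i,N)$, so $c_{ij}-v_j+v_i$ is a cocycle of
$$
M:=N((2m+1)E-C).
$$
The $v_i$ have no poles, so this cocycle still satisfies \eqref{eqn:onE},
and now both sides lie in the subsheaf $M|_E$ of $N((2m+1)E)|_E$. Hence the
class in (b) lies in the image of the map $\rho$ in the exact sequence
$$
H^1(S,M)\overset{\rho}{\longrightarrow}H^1(E,M|_E)\longrightarrow
H^2(S,M(-E))\longrightarrow H^2(S,M)\longrightarrow0.
$$
By adjunction, $\Delta\sim K_S+E-M$. Serre duality on $S$, condition (a), and
Serre duality on $E$ give in turn
$$
\dim\coker\rho=h^0(S,\Delta)-h^0(S,\Delta-E)=h^0(E,\Delta|_E)=h^1(E,M|_E).
$$
So $\rho=0$, which contradicts (b).
\end{proof}

The following two variants are not used elsewhere in this note.

\begin{rmk}
Let $E$ be a disjoint union of curves $E_l$, and let
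$\beta\in H^0(S,N(\sum m_lE_l))$ with $m_l\ge1$. Since \eqref{eqn:leibniz} is
local, the theorem and its proof remain valid if $m$ is read as the locally
constant function on $E$ with values $m_l$. This gives
\cite[Theorem~3.3]{Nasu}, without its injectivity hypothesis and without its
assumption $H^1(S,N)=0$.
\end{rmk}

\begin{rmk}
The criterion is stated in \cite{Nasu} for smooth $C$, $S$ and $V$, but the
proof there is phrased for successive Cartier divisors. Step~3 also works in
that setting, with $V$ projective and Gorenstein. Vector fields may not be
available, so we supply a cocycle by a calculation closer to
\cite[Proposition~2.6]{Nasu}.

After refining the covering, let $x_i$ lift an equation of $E$ on
$S\cap U_i$. Write $\beta=b_i|_S$, where $b_i=u_i+p_i/x_i^m$ and
$p_i\in\Gamma(U_i,\cI_CL)$, and put $c_{ij}:=\beta(b_j-b_i)$. Near a point of
$E$ we have $x_j=ax_i+y$, with $a$ a unit and $y\in\cI_S$. Away from $E$ and
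modulo $\cI_S^2L$,
$$
b_j-b_i\equiv-m\frac{y}{x_j}\,b_j+\frac{a^{-m}x_j^mb_j-x_i^mb_i}{x_i^m},
$$
and the last numerator is a regular section of $\cI_SL$. The local lifts of
$\beta|_E$ which kill the $x_i$ give $\partial_{ij}=-\beta(y)/x_j$, so
\eqref{eqn:onE} holds. On $C$, the cocycle is $\alpha(u_j-u_i)$ plus the
coboundary of $\{\alpha(p_i)/x_i^m\}$. Lift this last cochain to $N(mE)$ and
subtract its coboundary from $c_{ij}$. This preserves \eqref{eqn:onE}, and
Step~3 applies.
\end{rmk}

\section{Curves lying on a $K3$ surface}\label{sect:k3}

We keep the assumptions of Theorem~\ref{thm:main2}. By adjunction,
$N\simeq-K_V|_S$ and $N_{C/S}\simeq K_C$. Hence $N(-C)\simeq\cO_S(-D)$, and
$H^1(S,N)=0$ by Kodaira vanishing. Let $\nu\in H^0(S,N)$ correspond to
$\tilde S$. The deformation of $C$ given by $\alpha$ lies in $\tilde S$
exactly when $\pi_{C/S}(\alpha)=\nu|_C$. There is no such $\alpha$, and
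$h^1(C,N_{C/S})=1$, so
\begin{equation}\label{eqn:split}
H^0(C,N|_C)=\pi_{C/S}\bigl(H^0(C,N_{C/V})\bigr)\oplus k\,\nu|_C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,(1)]
Let $g$ be the genus of $C$. We have $H^1(S,N(-C))\simeq H^1(S,D)^\vee=0$, so
\eqref{eqn:split} gives
$$
h^0(C,N_{C/V})=g-1+h^0(S,N)-h^0(S,N(-C)).
$$
We use a standard estimate \cite[I.2.14, I.2.15]{Kollar}: if $S$ is a fiber
of a smooth projective family over a smooth base $B$, then the relative
Hilbert scheme has dimension at least $\dim B+\chi(N_{C/S})$ at $[C]$.
Since $\Hilb V$ is smooth of dimension $h^0(S,N)$ at $[S]$, the scheme of
pairs $C'\subset S'$ has dimension at least $h^0(S,N)+g-1$ at $(C,S)$. At
this point the fiber of $(C',S')\mapsto[C']$ has tangent space
$H^0(S,N(-C))$. Thus $\dim_{[C]}\Hilb^{sc}V\ge h^0(C,N_{C/V})$, and $[C]$ is
a smooth point.

An irreducible curve of negative square on $S$ is a $(-2)$-curve, and one of
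square zero moves in an elliptic pencil \cite[Proposition~2.6]{SD}. If
neither kind exists, an effective $D$ is zero or nef and big. Then
$H^1(S,D)=0$, in the latter case by Kodaira--Ramanujam vanishing.
\end{proof}

\begin{claim}\label{claim}
In cases (2) and (3), $h^1(S,D)$ has the stated value, $\cO_E(D-E)$ is
trivial, and the restriction maps
$$
r_j\colon H^0(S,D-jE)\longrightarrow H^0(E,(D-jE)|_E)\qquad(j=1,2)
$$
are surjective.
\end{claim}

\begin{proof}
In case (2), $\cO_E(D-jE)\simeq\cO_{\mathbb P^1}(2j-2)$. Starting from
$H^1(S,D-3E)=0$, the restriction sequences give $H^1(S,D-2E)=0$ and then
$H^1(S,D-E)=0$. In particular $r_2$ and $r_1$ are surjective. So $D-E$ is
effective, and it is nonzero because $D^2\ne-2$. Hence $H^2(S,D-E)=0$ and
$H^1(S,D)\simeq H^1(\mathbb P^1,\cO_{\mathbb P^1}(-2))\simeq k$.

In case (3), $\cO_E(E)\simeq K_E$ is trivial. As $H^1(S,\cO_S)=0$, some
section of $\cO_S(E)$ has no zero on $E$. Its powers show that
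$H^0(S,lE)\to H^0(E,\cO_E(lE))\simeq k$ is surjective for all $l\ge0$. So
$r_1$ and $r_2$ are surjective and $h^0(S,nE)=n+1$. Riemann--Roch gives
$h^1(S,nE)=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,(2) and (3)]
As in \cite{Nasu}, we first reduce to a general member of $|C|$. Since $C$
is smooth and connected, $H^1(S,-C)=H^1(S,C)=0$. So every smooth
$C'\in|C|$ is connected. If $\tilde S$ contained a first order deformation
$\tilde C'$ of $C'$, then by $H^1(S,C)=0$ the equation of $C$ would extend to
a section of $\cO_{\tilde S}(\tilde C')$. This section would cut out a
deformation of $C$ in $\tilde S$. Thus $C'$ satisfies the same hypotheses as
$C$. The singular locus of $\Hilb^{sc}V$ is closed, so we may assume that
the equation $f\in H^0(S,C)$ of $C$ is general.

By Claim~\ref{claim}, some $\sigma\in H^0(S,D-E)$ has no zero on $E$. Since
$H^1(S,N)=0$, every section of $N(E)|_E$ is the restriction of some
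$\beta_0\in H^0(S,N(E))$. The linear map
$$
H^0(S,C)\longrightarrow H^0(E,N(E)|_E),\qquad f\longmapsto(f/\sigma)|_E
$$
sends $\sigma\beta_0$ to $\beta_0|_E$, so it is surjective. Suppose that
$\pi_{E/S}(E)$ is not surjective, that is, $\partial_E\ne0$. Then
$\partial_E((f/\sigma)|_E)\ne0$ for our general $f$. In particular $C\ne E$.

Choose $\beta\in H^0(S,N(E))$ with $\beta|_E=(f/\sigma)|_E$. It vanishes on
the scheme $C\cap E$, so $\beta|_C\in H^0(C,N|_C)$. Subtracting a multiple of
$\nu$ does not change $\beta|_E$, so by \eqref{eqn:split} we may assume that
$\beta|_C=\pi_{C/S}(\alpha)$ for some $\alpha$.

Now apply Theorem~\ref{thm:main1} with $m=1$. Condition (a) is the
surjectivity of $r_2$. As a section of $N(E-C)|_E$, $\beta|_E$ equals
$(1/\sigma)|_E$ and has no zeros. The cup product with it is therefore an
isomorphism, and (b) follows from $\partial_E(\beta|_E)\ne0$. Hence
$\ob_S(\alpha)\ne0$, and $[C]$ is a singular point.
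\end{proof}

\end{document}
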